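\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}
\newtheorem{q}[prop]{Question}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{An elementary convergence proof for the Ricci flow\\
on K\"ahler-Einstein surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

Ever since Hamilton's work on three-manifolds \cite{Ha82}, one of the main
uses of the Ricci flow has been to deform a positively curved metric into a
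standard one. On a compact K\"ahler manifold with $c_1(M)>0$, the normalized
flow is
\begin{equation}\label{eq:flow}
\frac{\partial\omega}{\partial t}=\omega-\Ric(\omega),\qquad
\omega(0)=\omega_0\in 2\pi c_1(M).
\end{equation}
It exists for all time by a theorem of Cao \cite{Cao85}, and it preserves
nonnegative bisectional curvature by the work of Bando \cite{Ba} and Mok
\cite{Mok}. Does positive bisectional curvature become constant in the limit?
Hamilton \cite{Ha88} showed that it does on the Riemann sphere. Chen and Tian
settled the case of complex surfaces in \cite{CT1} and the general case in
\cite{CT2}. In this paper, we give a short proof of the main theorem of
\cite{CT1}.

\begin{theo}[Chen-Tian]\label{th:main}
Let $M$ be a compact connected complex surface which carries a
K\"ahler-Einstein metric of positive scalar curvature. Suppose that the
bisectional curvature of $\omega_0$ is nonnegative everywhere and positive at
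some point. Then there are a K\"ahler-Einstein metric $\omega_\infty$ of
constant bisectional curvature and constants $\alpha>0$, $C_k$ such that the
solution of (\ref{eq:flow}) satisfies
\[
\|\omega(t)-\omega_\infty\|_{C^k(\omega_0)}\le C_k\,e^{-\alpha t},
\qquad \forall\; t\ge0,\; k=0,1,2,\dots.
\]
\end{theo}

\begin{rem}
The condition on the class in (\ref{eq:flow}) only fixes the scale, because
the curvature hypothesis forces $b_2(M)=1$ (see the Appendix).
\end{rem}

\begin{rem}
The given K\"ahler-Einstein metric serves only to make the Futaki invariant
vanish. Positivity at one point serves only to identify the limit.
\end{rem}

The proof in \cite{CT1} bounds the curvature along the flow by means of a
family of energy functionals, a Moser-Trudinger inequality, Cao's Harnack
inequality \cite{Cao92} and an injectivity radius estimate. Later proofs rest
on the work of Perelman. Cao, Chen and Zhu \cite{CCZ} derived the curvature
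bound from the Harnack inequality and his noncollapsing theorem. Perelman
himself bounded the Ricci potential, the scalar curvature and the diameter on
every Fano manifold (see \cite{ST}, and \cite{JST} for another proof). This
leads to convergence on any K\"ahler-Einstein Fano manifold \cite{TZ}. A
recent proof by Klemyatin \cite{Kl} does not assume these estimates, but it
requires the initial metric to be invariant under a maximal compact group of
automorphisms.

The closest work to ours is that of Phong, Song, Sturm and Weinkove
\cite[Theorem 3]{PSSW1} and of Z.~L.~Zhang \cite[Theorem 1.5]{Zh}. The first
paper shows that nonnegative bisectional curvature on a surface produces a
spectral gap for a weighted Laplacian. The second shows that such a gap
implies exponential convergence when the Futaki invariant vanishes. Together
they give the shortest earlier proof of Theorem \ref{th:main} that we know.
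Both start from Perelman's estimates. The proof of those in \cite{ST} needs
the $\mathcal W$-entropy, the noncollapsing theorem, gradient and Laplacian
estimates for the Ricci potential, and a further entropy argument for the
diameter.

We keep the spectral gap, whose proof takes a few lines, and dispense with
Perelman's theory. Let $u$ be the normalized Ricci potential and let $H\ge0$
be the average of $-ue^{-u}$. The argument consists of three inequalities:
\begin{equation}\label{eq:three}
\frac{dH}{dt}\le-e^{-\max u}\,H,\qquad
\diam(M,\omega)\le e^{2H+32},\qquad
\operatorname{Hess}u\le Kg,
\end{equation}
where $K$ depends only on $\omega_0$. They come, respectively, from the
Cauchy-Schwarz inequality, from volume comparison and from the scalar maximum
principle. The first shows that $H$ does not increase. The second then bounds
the diameter, and the third bounds $u$. Going back to the first, we see that
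$H$ decays exponentially.

Our contribution is this scheme. The last two inequalities take the place of
Perelman's estimates. The first holds from time zero, so there is no need to
prove convergence before proving a rate, as is done in \cite{CT1,PSSW1,Zh}. We
use no Harnack, Sobolev or Moser-Trudinger inequality for the evolving
metrics, and no compactness theorem. Apart from textbook geometry and elliptic
theory, we quote only the standard existence and regularity theory of the
flow, the Bando-Mok theorem and Futaki's theorem (Theorems \ref{th:cao},
\ref{th:mok} and \ref{th:futaki}). The other known ingredients are credited
and proved where they occur.

The paper is arranged as follows. Section 2 contains background material.
Section 3 describes the spectrum of the weighted Laplacian. The first two
inequalities of (\ref{eq:three}) are proved in Section 4, and the third in
Section 5. Section 6 deduces exponential convergence. In Section 7 we finish
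the proof of Theorem \ref{th:main} and raise a question. The Appendix gives
the classical argument that identifies the limit.

\section{Background in K\"ahler geometry}

From now on, $M$ is as in Theorem \ref{th:main}, and $\omega_0\in2\pi c_1(M)$
has nonnegative bisectional curvature. Constants denoted by $C$ do not depend
on $t$.

\subsection{Notation}

Let $\omega=\sqrt{-1}\,g_{i\bar j}\,dz^i\wedge d\bar z^j$ be a K\"ahler form
in $2\pi c_1(M)$. We write tensors in a unitary frame and sum over repeated
indices. Subscripts on a function denote covariant derivatives. The symbols
$\nabla$ and $\bar\nabla$ stand for the $(1,0)$ and $(0,1)$ parts of the
connection, and $\Delta f=f_{k\bar k}$. Distances refer to the Riemannian
metric $g=2\re(g_{i\bar j}\,dz^i\otimes d\bar z^j)$, so
$|df|^2=2|\nabla f|^2$ for real $f$. The Ricci identities are
\begin{equation}\label{eq:ricci}
[\nabla_k,\nabla_l]=0,\qquad
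[\nabla_{\bar l},\nabla_k]\,a_i=R_{i\bar pk\bar l}\,a_p,\qquad
[\nabla_{\bar l},\nabla_k]\,a_{\bar j}=-R_{p\bar jk\bar l}\,a_{\bar p},
\end{equation}
with one such term for each index of a general tensor. If
$\Ric(\omega)=\omega$, constant bisectional curvature means that
$R_{i\bar jk\bar l}=\frac13(g_{i\bar j}g_{k\bar l}+g_{i\bar l}g_{k\bar j})$.

Put $d\nu=\omega^2/\int_M\omega^2$. The Ricci potential is the real function
$u$ determined by
\begin{equation}\label{eq:u}
R_{i\bar j}+u_{i\bar j}=g_{i\bar j},\qquad \int_Me^{-u}\,d\nu=1.
\end{equation}
The normalization implies that $u$ vanishes somewhere. Both $d\nu$ and
$d\mu=e^{-u}d\nu$ are probability measures. We write $(\cdot,\cdot)$ and
$\|\cdot\|$ for the Hermitian product and the norm of $L^2(\mu)$, and
$\langle\cdot,\cdot\rangle$ for the pointwise product. The entropy of $\omega$
is
\begin{equation}\label{eq:H}
H=-\int_Mu\,d\mu=\int_M(e^u-1-u)\,d\mu\ge0.
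\end{equation}

\subsection{The K\"ahler-Ricci flow}

The following facts are Cao's parabolic version \cite{Cao85} of the estimates
of Yau \cite{Yau78}. They hold on any Fano manifold. For (b) and (c), see also
the $C^2$ and $C^3$ computations in \cite[Section 2]{PSS}; a local form of (c)
is proved in \cite{SW}.

\begin{theo}\label{th:cao}
{\rm(a)} The flow (\ref{eq:flow}) has a smooth solution
$\omega(t)\in2\pi c_1(M)$ for all $t\ge0$.

{\rm(b)} There is a constant $B\ge0$, depending only on $\omega_0$, such that
\[
(\partial_t-\Delta)\log\tr_{\omega_0}\omega\le1+B\tr_\omega\omega_0.
\]

{\rm(c)} If $C^{-1}\omega_0\le\omega(t)\le C\omega_0$ for all $t\ge0$, then
$\sup_t\|\omega(t)\|_{C^k(\omega_0)}<\infty$ for every $k$.
\end{theo}

Along the flow we have $\partial_t\omega=\ddb u$. Hence
$\partial_t\,d\nu=\Delta u\,d\nu$ and $\partial_t\Ric=-\ddb\Delta u$.
Differentiating (\ref{eq:u}) gives $\partial_tu=\Delta u+u+c(t)$, and so
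$\partial_t\,d\mu=-(u+c)\,d\mu$. Since $\mu$ has mass one, $c=H$. Thus
\begin{equation}\label{eq:evol}
\partial_tu=\Delta u+u+H,\qquad \partial_t\,d\mu=-(u+H)\,d\mu.
\end{equation}

\subsection{Nonnegative bisectional curvature}

\begin{theo}[Bando \cite{Ba}, Mok \cite{Mok}]\label{th:mok}
If $\omega_0$ has nonnegative bisectional curvature, then so does $\omega(t)$
for every $t\ge0$.
\end{theo}

In Sections 2--6, $\omega$ will now always be one of the metrics $\omega(t)$.
In particular $\Ric(\omega)\ge0$, and the Bishop-Gromov theorem gives
\begin{equation}\label{eq:BG}
\nu(B(x,r))\ge(r/r')^4\,\nu(B(x,r')),\qquad\forall\;0<r\le r'.
\end{equation}

For a symmetric tensor $h_{ij}$, put $(\cR h)_{ij}=R_{i\bar kj\bar l}\,h_{kl}$.
The next observation, which appears in \cite[Section 5]{PSSW1}, is special to
surfaces.

\begin{lem}\label{lem:alg}
We have $\langle\cR h,h\rangle\ge0$ for every symmetric $h$.
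\end{lem}

\begin{proof}
A complex quadratic form in two variables is a product of linear forms. So
$\overline{h_{ij}}=\frac12(v^iw^j+v^jw^i)$ for some vectors $v$, $w$. Since
$R_{i\bar kj\bar l}$ is symmetric in $i,j$ and in $k,l$,
\[
\langle\cR h,h\rangle
=R_{i\bar kj\bar l}\,v^i\,\overline{v^k}\,w^j\,\overline{w^l}\ge0.\qedhere
\]
\end{proof}

\section{The weighted Laplacian}

\subsection{A gap in the spectrum}

Put $D_{\bar k}=\nabla_{\bar k}-u_{\bar k}$. On complex valued functions and
tensors, define
\[
L=-D_{\bar k}\nabla_k.
\]
Integration by parts gives $(LS,T)=(\nabla S,\nabla T)$. Thus $L$ is elliptic,
self-adjoint and nonnegative, and $L^2(\mu)$ has an orthonormal basis of
smooth eigenfunctions. The kernel consists of antiholomorphic functions, that
is, of constants. In the next proposition, the gap below $1$ is due to Futaki
\cite{Fu88}. The gap above $1$ is the eigenvalue estimate of
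\cite[Lemma 3]{PSSW1}, stated for functions as in \cite{Zh}.

\begin{prop}\label{prop:gap}
On functions, the spectrum of $L$ lies in $\{0,1\}\cup[2,\infty)$. If
$L\theta=\theta$, then $\nabla\nabla\theta=0$.
\end{prop}

\begin{proof}
Since $\nabla_i$ and $\nabla_k$ commute,
\[
\nabla_iLT-L\nabla_iT=[D_{\bar k},\nabla_i]\nabla_kT
=[\nabla_{\bar k},\nabla_i]\nabla_kT+u_{i\bar k}\nabla_kT.
\]
Apply (\ref{eq:ricci}). The index $k$ of $\nabla_kT$ contributes
$R_{i\bar p}\nabla_pT$, and by (\ref{eq:u}) this adds up with the last term to
$\nabla_iT$. If $T=f$ is a function, there is no other term. If $T=f_j$, the
index $j$ contributes $R_{j\bar pi\bar k}f_{kp}$. Therefore
\[
\nabla Lf=(L+1)\nabla f,\qquad
\nabla\nabla Lf=(L+2+\cR)\nabla\nabla f.
\]
Let $f$ be an eigenfunction with eigenvalue $\lambda>0$, so that
$\nabla f\not\equiv0$. Pair the two identities with $\nabla f$ and
$\nabla\nabla f$. Using Lemma \ref{lem:alg}, we get
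\[
(\lambda-1)\|\nabla f\|^2=\|\nabla\nabla f\|^2,\qquad
(\lambda-2)\|\nabla\nabla f\|^2\ge0.
\]
Hence either $\nabla\nabla f\equiv0$ and $\lambda=1$, or $\lambda\ge2$.
\end{proof}

In particular, we have the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\Big\|f-\int_Mf\,d\mu\Big\|^2\le\|\nabla f\|^2
\end{equation}
for smooth $f$, and by approximation for Lipschitz $f$.

\subsection{The Futaki invariant}

\begin{theo}[Futaki \cite{Fu83}]\label{th:futaki}
For a holomorphic vector field $X$ on a Fano manifold, the integral
$\int_MX(u)\,d\nu$ is the same for all K\"ahler forms in $2\pi c_1(M)$. In
particular, it is zero if this class contains a K\"ahler-Einstein metric.
\end{theo}

We need the following well-known reformulation (cf.\ \cite[Section 2.2]{Kl}).

\begin{cor}\label{cor:orth}
In $L^2(\mu)$, the function $e^u-1$ is orthogonal to the eigenfunctions of $L$
with eigenvalue $0$ or $1$.
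\end{cor}

\begin{proof}
For any $\theta$ we have
$(\theta,e^u-1)=\int_M\theta\,d\nu-\int_M\theta\,d\mu$. This vanishes if
$\theta$ is constant. Suppose that $L\theta=\theta$. Then
$\int_M\theta\,d\mu=0$. By Proposition \ref{prop:gap}, the vector field $X$
with components $X^k=\overline{\theta_k}$ is holomorphic. So
\[
\int_M\theta\,d\nu=\int_M(-\Delta\theta+u_{\bar k}\theta_k)\,d\nu
=\overline{\int_MX(u)\,d\nu}=0.\qedhere
\]
\end{proof}

\section{The entropy functional}

\subsection{Derivative along the K\"ahler-Ricci flow}

The formula for $dH/dt$ below and the monotonicity of $H$ are known
\cite{Pa,PSSW2,He}. The spectral gap makes the monotonicity quantitative. A
related estimate, a strict Poincar\'e inequality for $u$ with a constant
depending on its oscillation, is \cite[Proposition 3.1]{Zh}.

\begin{prop}\label{prop:decay}
Along the flow,
\[
\frac{dH}{dt}\le-e^{-\max_Mu}\,H.
\]
\end{prop}

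\begin{proof}
Let $P_\lambda$ be the orthogonal projection onto the eigenspace of $L$ with
eigenvalue $\lambda$, and put $w=\sum_{\lambda\ge2}P_\lambda u$. Note that
$\int_M(u+H)\,d\mu=0$ and $\int_M\Delta u\,d\mu=\|\nabla u\|^2$. By
(\ref{eq:evol}) and Proposition \ref{prop:gap},
\begin{align*}
\frac{dH}{dt}&=-\int_M(\Delta u+u+H)\,d\mu+\int_Mu\,(u+H)\,d\mu\\
&=-\|\nabla u\|^2+\|u+H\|^2
=-\sum_{\lambda>0}(\lambda-1)\|P_\lambda u\|^2\le-\|w\|^2.
\end{align*}

Now put $f=e^u-1$ and $b=\max_Mu\ge0$. At each point,
\[
e^u-1-u\le uf\qquad\text{and}\qquad f^2\le e^b\,uf.
\]
The first inequality is equivalent to $1-u\le e^{-u}$, and the second follows
from the mean value theorem. By Corollary \ref{cor:orth},
\[
(u,f)=(w,f)\le\|w\|\,\|f\|\le\|w\|\,e^{b/2}\,(u,f)^{1/2}.
\]
Together with (\ref{eq:H}), this gives
$H\le(u,f)\le e^b\|w\|^2\le-e^b\,dH/dt$.
\end{proof}

\subsection{Estimate on the diameter}

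The next estimate concerns a single metric. The Poincar\'e inequality puts
half of the measure $\mu$ in an annulus of width $2$. If the diameter is
large, this annulus has small volume, and so the entropy is large. The
comparison of annuli goes back to the linear volume growth theorem of Calabi
and Yau \cite{Yau76}, which \cite{CCZ} combines with Perelman's noncollapsing.
For a different passage from concentration of measure to a diameter bound, see
\cite{CL}.

\begin{prop}\label{prop:diam}
We have $\diam(M,\omega)\le e^{2H+32}$.
\end{prop}

\begin{proof}
Let $\ell$ be the diameter. We may assume that $\ell>2$. Choose $p,q$ with
$d(p,q)=\ell$, and put
\[
r=d(p,\cdot),\qquad m=\int_Mr\,d\mu,\qquad A=\{\,|r-m|<1\,\}.
\]
Since $d(p,\cdot)+d(q,\cdot)\ge\ell$, we can arrange that $m\ge\ell/2>1$ by
exchanging $p$ and $q$ if necessary. We have $|\nabla r|^2\le\frac12$ almost
everywhere, so (\ref{eq:poincare}) gives
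\[
\mu(M\setminus A)\le\int_M(r-m)^2\,d\mu\le\frac12.
\]
On the other hand, by (\ref{eq:BG}),
\[
\nu(A)\le\nu(B(p,m+1))-\nu(B(p,m-1))
\le1-\Big(\frac{m-1}{m+1}\Big)^4\le\frac8{m+1}\le\frac{16}\ell.
\]
Let $F$ be the function equal to $\log\ell$ on $A$ and to $0$ elsewhere.
Integrating $1+u+F\le e^{u+F}$ against $\mu$, we obtain
\[
1-H+\frac12\log\ell\le\int_Me^F\,d\nu\le1+\ell\,\nu(A)\le17.\qedhere
\]
\end{proof}

Since $H$ does not increase, we conclude:

\begin{cor}\label{cor:diam}
For all $t\ge0$, the diameter of $\omega(t)$ is at most $D=e^{2H(0)+32}$.
\end{cor}

\section{Uniform bound on the Ricci potential}

The $(1,1)$ part of the Hessian of $u$ is bounded above because
$\Ric\ge0$. We control the $(2,0)$ part by the maximum principle. On a Riemann
surface this part is the tensor $M_{ij}$ of Hamilton \cite{Ha88}. Its
evolution equation on K\"ahler manifolds is also known (cf.\
\cite[Chapter 2]{Ch}).

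\begin{prop}\label{prop:hess}
Along the flow, $\max_M|\nabla\nabla u|$ does not increase.
\end{prop}

Before proving this, we draw the consequence that we need.

\begin{cor}\label{cor:u}
There is a constant $\Lambda$ such that $|u|\le\Lambda$ and $|du|\le\Lambda$
for all $t\ge0$.
\end{cor}

\begin{proof}
Let $K$ be the value of $1+\max_M|\nabla\nabla u|$ at $t=0$. Fix $t$, and let
$\gamma$ be a unit speed geodesic of $\omega(t)$. Write $\gamma'=v+\bar v$,
where $v$ has type $(1,0)$ and $|v|^2=\frac12$. Since
$(u_{i\bar j})\le(g_{i\bar j})$,
\[
(u\circ\gamma)''=2\re(u_{ij}v^iv^j)+2u_{i\bar j}v^i\overline{v^j}
\le|\nabla\nabla u|+1\le K.
\]
Take for $\gamma$ a minimizing geodesic from a minimum point of $u$ to a
maximum point. This gives $\max u-\min u\le KD^2/2$. As $u$ vanishes
somewhere, $|u|\le KD^2/2$. Next let $\gamma$ leave a point $x$ in the
direction of steepest descent. Then
\[
\min u\le u(\gamma(1))\le u(x)-|du|(x)+K/2.
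\]
So we can take $\Lambda=K(D^2+1)/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hess}]
Put $h=\nabla\nabla u$. By (\ref{eq:ricci}) and the second Bianchi identity,
\begin{align*}
\nabla_i\nabla_j\Delta u=\nabla_k\nabla_i\nabla_{\bar k}u_j
&=\nabla_k\big(\nabla_{\bar k}h_{ij}-R_{j\bar pi\bar k}\,u_p\big)\\
&=\nabla_k\nabla_{\bar k}h_{ij}-(\cR h)_{ij}-(\nabla_iR_{j\bar p})\,u_p.
\end{align*}
The Christoffel symbols evolve by
$\partial_t\Gamma^p_{ij}=-\nabla_iR_{j\bar p}$. Hence the derivatives of the
curvature cancel in
$\partial_th_{ij}=\nabla_i\nabla_j\partial_tu-(\partial_t\Gamma_{ij}^p)\,u_p$,
and (\ref{eq:evol}) gives
\[
\partial_th=\nabla_k\nabla_{\bar k}h+h-\cR h.
\]
Put $\rho=R_{i\bar p}\,h_{pj}\,\overline{h_{ij}}$. Differentiating the two
inverse metrics in $|h|^2$ as well as $h$, we get
\[
\partial_t|h|^2=2\re\langle\partial_th,h\rangle-2|h|^2+2\rho.
\]
By (\ref{eq:ricci}) again,
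\begin{align*}
\Delta|h|^2&=\langle\nabla_k\nabla_{\bar k}h,h\rangle
+\langle h,\nabla_{\bar k}\nabla_kh\rangle+|\nabla h|^2+|\bar\nabla h|^2\\
&=2\re\langle\nabla_k\nabla_{\bar k}h,h\rangle+2\rho
+|\nabla h|^2+|\bar\nabla h|^2.
\end{align*}
Subtracting and using Lemma \ref{lem:alg}, we find
\[
(\partial_t-\Delta)|h|^2
=-|\nabla h|^2-|\bar\nabla h|^2-2\langle\cR h,h\rangle\le0.
\]
The maximum principle completes the proof.
\end{proof}

\section{Exponential convergence}

Put $\delta=e^{-\Lambda}$. Proposition \ref{prop:decay} and Corollary
\ref{cor:u} give
\begin{equation}\label{eq:Hdecay}
H(t)\le H(0)\,e^{-\delta t},\qquad\forall\;t\ge0.
\end{equation}
The passage from such an integral estimate to smooth convergence is standard
(cf.\ \cite{PSSW2,Zh}). We give the details.

\subsection{Decay of the Ricci potential}

\begin{lem}\label{lem:C0}
We have $\max_M|u|\le Ce^{-\delta t/6}$.
\end{lem}

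\begin{proof}
Let $s=\max_M|u|=|u(x)|$, and assume that $s>0$. Since $u$ vanishes somewhere,
$s\le\Lambda D$. On the ball $B(x,s/(2\Lambda))$ we have $|u|\ge s/2$. By
(\ref{eq:BG}), this ball has $\nu$-measure at least $(s/(2\Lambda D))^4$. From
(\ref{eq:H}), Taylor's formula and $|u|\le\Lambda$, we get
\[
H\ge\frac{e^{-2\Lambda}}2\int_Mu^2\,d\nu
\ge\frac{e^{-2\Lambda}}2\Big(\frac s2\Big)^2\Big(\frac s{2\Lambda D}\Big)^4.
\]
Thus $s^6\le CH$, and (\ref{eq:Hdecay}) applies.
\end{proof}

\subsection{Convergence in every $C^k$ norm}

\begin{prop}\label{prop:conv}
There is a K\"ahler form $\omega_\infty$ with
$\Ric(\omega_\infty)=\omega_\infty$ such that
$\|\omega(t)-\omega_\infty\|_{C^k(\omega_0)}\le C_k\,e^{-\delta t/12}$ for
every $k$.
\end{prop}

\begin{proof}
Put $\varphi(t)=\int_0^tu(s)\,ds$. Then $\omega=\omega_0+\ddb\varphi$, and
$|\varphi|\le C$ by Lemma \ref{lem:C0}. By (\ref{eq:evol}),
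\[
\log\frac{\omega^2}{\omega_0^2}=\int_0^t\Delta u\,ds
=u(t)-u(0)-\varphi(t)-\int_0^tH\,ds,
\]
so $C^{-1}\omega_0^2\le\omega^2\le C\omega_0^2$.

Let $Q=\log\tr_{\omega_0}\omega-(B+1)\varphi$. Since
$\Delta\varphi=2-\tr_\omega\omega_0$, Theorem \ref{th:cao}(b) gives
\[
(\partial_t-\Delta)Q\le1+(B+1)(2-u)-\tr_\omega\omega_0
\le C-\tr_\omega\omega_0.
\]
If the maximum of $Q$ on $M\times[0,T]$ is attained at a positive time, then
$\tr_\omega\omega_0\le C$ at that point. Hence
$\tr_{\omega_0}\omega=(\omega^2/\omega_0^2)\tr_\omega\omega_0\le C$ there too.
It follows that $Q$, and with it $\tr_{\omega_0}\omega$, is bounded above
independently of $T$. With the bound on the volume form, this yields
$C^{-1}\omega_0\le\omega\le C\omega_0$.

By Theorem \ref{th:cao}(c), $\omega(t)$ is bounded in every $C^k(\omega_0)$.
So is $u$, by elliptic estimates for the equation
$\Delta_{\omega_0}u=\tr_{\omega_0}(\omega-\Ric(\omega))$. Interpolation on
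$(M,\omega_0)$ and Lemma \ref{lem:C0} now give
\[
\|u\|_{C^k}\le C_k\,\|u\|_{C^0}^{1/2}\,\|u\|_{C^{2k}}^{1/2}
\le C_k'\,e^{-\delta t/12}.
\]
Integrating $\partial_t\omega=\ddb u$, we see that $\omega(t)$ converges at
this rate in every $C^k$ to a K\"ahler form $\omega_\infty\ge C^{-1}\omega_0$.
Letting $t\to\infty$ in (\ref{eq:u}) shows that
$\Ric(\omega_\infty)=\omega_\infty$.
\end{proof}

\section{Concluding remarks}

\begin{proof}[Proof of Theorem \ref{th:main}]
Proposition \ref{prop:conv} gives convergence to a K\"ahler-Einstein metric
$\omega_\infty$, with $\alpha=\delta/12$. Since the bisectional curvature of
$\omega_0$ is positive at some point, Proposition \ref{prop:limit} below shows
that $\omega_\infty$ has constant bisectional curvature.
\end{proof}

\begin{rem}
The exponent $\alpha$ is an explicit function of two numbers, the initial
values of $H$ and of $\max_M|\nabla\nabla u|$. It is far from optimal.
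\end{rem}

In Sections 2--6, the dimension matters in an essential way only in Lemma
\ref{lem:alg}. The proof of that lemma does not extend, since a quadratic form
of rank three or more does not factor.

\begin{q}
In higher dimensions, does nonnegative bisectional curvature give a uniform
upper bound for the Hessian of $u$ by an equally direct argument?
\end{q}

\section{Appendix: Chern numbers and bisectional curvature}

The following fact is classical. We combine the Bochner argument of Bishop and
Goldberg \cite{BG} with the Chern-Weil formula.

\begin{prop}\label{prop:limit}
Let $M$ and $\omega_0$ be as in Theorem \ref{th:main}. Then $b_2(M)=1$, and
every K\"ahler form $\omega$ on $M$ with $\Ric(\omega)=\omega$ has constant
bisectional curvature.
\end{prop}

\begin{proof}
We first work with $\omega_0$. Let $\xi$ be a real harmonic $(1,1)$-form, with
eigenvalues $\xi_1,\xi_2$. It is closed and coclosed, so (\ref{eq:ricci})
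gives
\[
\nabla_{\bar k}\nabla_k\xi_{i\bar j}=[\nabla_{\bar k},\nabla_i]\,\xi_{k\bar j}
=R_{i\bar p}\,\xi_{p\bar j}-R_{p\bar ji\bar k}\,\xi_{k\bar p}.
\]
Pair this with $\xi$ and integrate. In a unitary frame that diagonalizes $\xi$
at each point, the result is
\[
\int_M\Big(|\nabla\xi|^2+R_{1\bar12\bar2}\,(\xi_1-\xi_2)^2\Big)\,\omega_0^2=0.
\]
Thus $\xi$ is parallel, and it is proportional to $\omega_0$ at a point of
positive bisectional curvature. So it is a constant multiple of $\omega_0$,
and $h^{1,1}=1$.

Since $c_1(M)>0$, the Kodaira vanishing theorem gives $h^{0,1}=h^{0,2}=0$.
Therefore $b_2=1$ and $c_2=\chi(M)=3$. By Noether's formula, $c_1^2=12-c_2=9$.
If $\Ric(\omega)=\omega$, the Chern-Weil formula (see \cite{CO}) reads
\[
3c_2-c_1^2=\kappa\int_M\Big|R_{i\bar jk\bar l}
-\frac13\big(g_{i\bar j}g_{k\bar l}+g_{i\bar l}g_{k\bar j}\big)\Big|^2\,\omega^2,
\]
where $\kappa>0$ is a universal constant. The left side is zero, and hence so
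is the integrand.
\end{proof}

\end{document}
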